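\documentclass[a4paper]{jpconf}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\zR}{\zeta_\mathrm{R}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\arsinh}{\mathrm{arsinh}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Low temperature Casimir-Lifshitz free energy and entropy: all orders and arbitrary conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Only the first few terms of the low temperature Casimir-Lifshitz free energy between Ohmic conductors are known, some of them only to lowest order in the conductivity. We derive the expansion to all orders for two half-spaces of arbitrary, possibly different, conductivities. The remainder is bounded explicitly and is exponentially small upon optimal truncation, and the coefficients are given in closed form through order $T^3$. The transverse magnetic mode is found to contain a term $T^{5/2}\ln T$, which is the true next-to-leading correction, and the published $T^3$ coefficients of both polarisations must be amended. For poor conductors we also obtain a formula whose error, $\order(T^3\ln T)$, is uniform in the conductivity $\sigma$. It shows that the earlier transverse magnetic result is an intermediate asymptote which ends at $T\sim a^2\sigma^3$, where $a$ is the separation.
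\end{abstract}

\section{Introduction}

The temperature dependence of the Casimir force \cite{casimir48} between real materials is sensitive to the motion of free charges at very low frequencies. In Lifshitz' theory \cite{lifshitz55} a finite conductivity removes the transverse electric (TE) zero mode of a metal \cite{bostrom00}, and it makes any semiconductor a perfect reflector of static transverse magnetic (TM) fields \cite{geyer05}. Both effects have been debated in connection with Nernst's heat theorem, and this has motivated a series of calculations of the free energy near $T=0$.

For Drude metals with residual resistivity the TE mode was shown to give terms proportional to $T^2$ \cite{brevik04} and $T^{5/2}$ \cite{hoye07}. These were confirmed by Ingold et al.\ \cite{ingold09} and traced to eddy currents by Intravaia et al.\ \cite{intravaia10}. Ellingsen, Brevik, H\o ye and Milton \cite{ellingsen08,ellingsen09} treated both polarisations to order $T^3$ for identical poor conductors. With $\Omega=4\pi\sigma$ and natural units they found
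\begin{subequations}\label{old}
\begin{align}
 \Delta\mF_p&=-\frac{\pi^2T^2}{72\,\Omega a^2}+\frac{\zR(3)T^3}{\pi\Omega^2a^2},\label{oldTM}\\
 \Delta\mF_s&=\frac{2\ln2-1}{48}\,\Omega T^2+\frac{\sqrt{2\pi}}{6}\zR(-\tfrac32)\,a\Omega^{3/2}T^{5/2}-\frac{\zR(3)T^3}{8\pi},\label{oldTE}
\end{align}
\end{subequations}
where $p$ and $s$ stand for TM and TE and $\zR$ is the Riemann zeta function. The calculation was an expansion in $\alpha=2a\Omega$. The corrections to (\ref{oldTM}) were estimated to be of relative order $\alpha^2$, and (\ref{oldTE}) was argued to hold for all $\alpha$, although singular integrals prevented the next order in $\alpha$ from being evaluated in full \cite{ellingsen08}. The most systematic later study is that of Bordag \cite{bordag14}, based on the Abel-Plana formula. For Drude plates it gives the TE mode to next-to-leading order, with a method for generating further TE terms, and the TM mode to leading order.

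In the present paper no expansion in $\alpha$ is made. For two different conductors we obtain the complete low temperature series with a remainder bound, Eqs.\ (\ref{main}) and (\ref{rem}), and its first terms in closed form, Eqs.\ (\ref{TM}) and (\ref{TE}). The TM series contains terms $T^{5/2}\ln T$ and $T^{5/2}$ which, as far as we know, have not been noticed before. Its $T^3$ coefficient tends to $3/4$ of that in (\ref{oldTM}) as $\alpha\to0$, so the limits $T\to0$ and $\alpha\to0$ do not commute. We then derive a formula for poor conductors, Eq.\ (\ref{uniform}), which holds uniformly in $\sigma$ and contains both orders of limits.

\section{Temperature correction for Ohmic half-spaces; general theory}\label{sec_general}

Let two nonmagnetic half-spaces $j=1,2$ face each other across a vacuum gap of width $a$. With $\hbar=c=k_\mathrm{B}=1$, polarisation $q$ contributes the free energy per unit area
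\be\label{F}
 \mF_q=\frac{T}{2\pi}{\sum_{m=0}^\infty}{}'g_q(2\pi mT);\quad
 g_q(\zeta)=\int_\zeta^\infty\rmd\kappa\,\kappa L_q;\quad
 L_q=\ln(1-r_1r_2\rme^{-2\kappa a}),
\ee
where the prime halves the $m=0$ term. We write the Fresnel coefficients as
\be
 r_j=\frac{1-w_j}{1+w_j};\quad w_j=\eta_j\frac{\tk_j}{\kappa};\quad \tk_j=\sqrt{\kappa^2+b_j^2};\quad b_j^2=\zeta^2(\varepsilon_j-1),
\ee
with $\eta_j=1/\varepsilon_j$ for TM and $\eta_j=1$ for TE. At $\zeta=0$ they take their limiting values, $1$ for TM and $0$ for TE.

The permittivities $\varepsilon_j=\varepsilon_j(\rmi\zeta)$ are independent of temperature, and we make two assumptions about them. The first is the Kramers-Kronig relation of a passive medium,
\be\label{KK}
 \varepsilon_j(\rmi\zeta)=1+\int_0^\infty\frac{\rmd\rho_j(\omega)}{\omega^2+\zeta^2},\qquad \rmd\rho_j\geq0.
\ee
The second is that $\zeta\varepsilon_j(\rmi\zeta)$ is analytic at $\zeta=0$, where it equals $\Omega_j=4\pi\sigma_j>0$. This includes Drude metals, with $\Omega=\omega_\mathrm{p}^2/\nu$, and the semiconductor model of \cite{ellingsen09},
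\be\label{semi}
 \varepsilon(\rmi\zeta)=1+\frac{\eb-1}{1+\zeta^2/\omega_0^2}+\frac{\Omega}{\zeta}.
\ee
We use the abbreviations
\be
 \tau_j=1/\Omega_j;\qquad \vartheta=\tau_1^{1/2}+\tau_2^{1/2};\qquad \vartheta_3=\tau_1^{3/2}+\tau_2^{3/2},
\ee
and $X\lesssim Y$ will mean that $X$ is at most a constant times $Y$.

Let $\Sigma$ be the sector $|\arg\zeta|\leq\theta=\pi/16$. For $\zeta\in\Sigma$, Eq.\ (\ref{KK}) shows that $|\varepsilon_j|\geq1$ and that $\varepsilon_j-1$, $\eta_j$ and $b_j^2$ have arguments at most $2\theta$ in magnitude. If also $\kappa\in\Sigma$, then $|\arg w_j|\leq\pi/4$, whence
\be\label{rbound}
 1-|r_j|^2=\frac{4\,\re w_j}{|1+w_j|^2}\geq\frac{2\sqrt2\,|w_j|}{(1+|w_j|)^2}>0.
\ee
Along the path $\kappa=\sqrt{k^2+\zeta^2}$, $k>0$, we have $(\re\kappa)^2\geq k^2+|\zeta|^2\cos2\theta$. Thus $g_q$ is analytic in $\Sigma$, is bounded there by $\zR(3)/4a^2$, and decays exponentially.

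The temperature correction $\Delta\mF_q=\mF_q(T)-\mF_q(0)$ is now given by a rotated form of the Abel-Plana formula,
\be\label{AP}
 \Delta\mF_q=\frac{T}{2\pi}\mD[g_q];\qquad
 \mD[f]\equiv\frac1{\pi T}\re\int_0^{\infty\rme^{\rmi\theta}}\rmd\zeta\,\frac{f(\zeta)-f(0)}{\rme^{-\rmi\zeta/T}-1}.
\ee
To see this for a summand $f$ with $f(0)=0$, write the sum as the integral of $f/(\rme^{\rmi\zeta/T}-1)$ around $\Sigma$. On the upper ray use $-1/(\rme^{\rmi\zeta/T}-1)=1+1/(\rme^{-\rmi\zeta/T}-1)$; the term $1$ gives the zero temperature integral. For $f(0)\neq0$, subtract $f(0)\rme^{-\delta\zeta}$ and let $\delta\to0$. Convergence at the origin is ensured by the expansion of the next section.

The functional $\mD$ is defined also for functions of polynomial growth. Turning the ray to the imaginary axis and using the functional equation of $\zR$ gives, for $\nu>0$,
\be\label{powers}
 \mD[\zeta^\nu]=\zR(-\nu)(2\pi T)^\nu;\qquad
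 \mD[\zeta^\nu\ln\zeta]=[\zR(-\nu)\ln2\pi T-\zR'(-\nu)](2\pi T)^\nu .
\ee
These are the familiar rules of the generalised Euler-Maclaurin formula \cite{navot,ellingsen08}. In particular $\zR(-1)=-1/12$, $\zR(-2)=0$ and $\zR'(-2)=-\zR(3)/4\pi^2$. Finally, the denominator in (\ref{AP}) has modulus at least $\rme^{|\zeta|\sin\theta/T}-1$. Therefore, if $|f|\leq|\zeta|^\nu(1+|\ln|\zeta||)$ in $\Sigma$ with $\nu\geq1$,
\be\label{Dbound}
 |\mD[f]|+|T\partial_T\mD[f]|\lesssim\Gamma(\nu+3)\left(\frac{T}{\sin\theta}\right)^\nu(1+|\ln T|),
\ee
with a constant independent of $\nu$.

\section{Free energy temperature correction to all orders}\label{sec_all}

We shall show that for small $\zeta$ the summand has a \emph{convergent} expansion
\be\label{series}
 g_q(\zeta)=\sum_{n=0}^\infty(A_{qn}+B_{qn}\ln\zeta)\,\zeta^{n/2},
\ee
and we shall find $B_q(\zeta)\equiv\sum_nB_{qn}\zeta^{n/2}$ exactly. It suffices to consider $\zeta>0$, since the result extends into $\Sigma$ by analyticity. Put $u=\sqrt\zeta$, and let $\doteq$ denote equality up to a function of $u$ which is analytic at $u=0$. The quantities $\beta_j^2=b_j^2/\zeta$ and $e_j=1/(\zeta\varepsilon_j)$ are analytic at $\zeta=0$, with values $\Omega_j$ and $\tau_j$.

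For the TE mode let $M_s=L_s$. For the TM mode we separate the ideal metal term by writing $L_p=\ln(1-\rme^{-2\kappa a})+M_p$, where
\be\label{Mp}
 \rme^{M_p}=1+\frac{(w_1+w_2)h}{(1+w_1)(1+w_2)}=\frac{1+w_1w_2+(w_1+w_2)\coth\kappa a}{(1+w_1)(1+w_2)};\quad h=\coth\kappa a-1.
\ee
The ideal metal term is
\be\label{ideal}
 \int_\zeta^\infty\rmd\kappa\,\kappa\ln(1-\rme^{-2\kappa a})=-\frac{\zR(3)}{4a^2}-\int_0^\zeta\rmd\kappa\,\kappa\ln(1-\rme^{-2\kappa a})\doteq-\tfrac12\zeta^2\ln\zeta .
\ee
The integral of $\kappa M_q$ is split at $\kappa=Ku$ and $\kappa=\kappa_c$, with constants $K$ and $\kappa_c$ to be fixed shortly.

In the outer range $\kappa\geq\kappa_c$, the function $M_q$ is analytic in $\zeta$ in a fixed disc about the origin and is $\order(\rme^{-2\kappa a})$ there. This range therefore contributes $\doteq0$.

In the middle range we use the variables $\kappa$ and $z=\zeta/\kappa^2$. Then $w_j=\sqrt{1+z\beta_j^2}$ for TE, and $w_j=z\kappa^2e_j\sqrt{1+z\beta_j^2}$ for TM. Since $\kappa^2h$ is analytic at $\kappa=0$, both functions $M_q$ are analytic in $(\kappa,z)$ at the origin. Choose $\kappa_c$ and $K$ so that the Taylor series $M_q=\sum c_{nl}\kappa^nz^l$ converges absolutely for $|\kappa|\leq\kappa_c$, $|z|\leq K^{-2}$. Termwise integration gives
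\be
 \int_{Ku}^{\kappa_c}\rmd\kappa\,\kappa M_q=\sum_{n+2\neq2l}c_{nl}\frac{\kappa_c^{n+2-2l}u^{2l}-K^{n+2-2l}u^{n+2}}{n+2-2l}+Q_q(\zeta)\ln\frac{\kappa_c}{Ku},
\ee
where
\be\label{Q}
 Q_q(\zeta)=\sum_{l\geq1}c_{2l-2,l}\,\zeta^l=\frac1{2\pi\rmi}\oint_{|\kappa|=\kappa_c}\rmd\kappa\,\kappa M_q
\ee
and $\tk_j=\kappa(1+b_j^2/\kappa^2)^{1/2}$ on the circle. All these series converge absolutely for $|u|\leq\kappa_c/K$, so the middle range contributes $\doteq-\frac12Q_q\ln\zeta$.

In the inner range put $\kappa=uy$ with $u\leq y\leq K$. For small $u$ the function $P_j=(y^2+\beta_j^2)^{1/2}$ is analytic in a complex neighbourhood of $0\leq y\leq K$. For the TE mode $1-r_1r_2\rme^{-2auy}$ vanishes at $y=0$ for all $u$. It thus equals $yV(y,u)$ with $V$ analytic, and
\[
 V(y,0)=\frac{2(P_1+P_2)}{(y+P_1)(y+P_2)}>0 .
\]
Only the factor $y$ gives a nonanalytic contribution, which is $u^2\int_u^K\rmd y\,y\ln y\doteq-\frac14\zeta^2\ln\zeta$.

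For the TM mode, Eq.\ (\ref{Mp}) becomes
\begin{subequations}
\begin{align}
 \rme^{M_p}&=\frac{\mN(y^2,u)}{(y+u^2e_1P_1)(y+u^2e_2P_2)};\\
 \mN(x,u)&=x+\frac ua(e_1P_1+e_2P_2)\,auy\coth(auy)+u^4e_1e_2P_1P_2,\label{N}
\end{align}
\end{subequations}
and $\mN$ is analytic in $x=y^2$ and $u$. At $u=0$ the numerator reduces to $x$ and each factor of the denominator to $y$. By the implicit function theorem they have simple zeros $x_0(u)$ and $y_j(u)$, analytic in $u$ and vanishing at $u=0$. Division by $x-x_0$ or $y-y_j$ leaves an analytic function equal to $1$ at $u=0$, whose logarithm contributes $\doteq0$. Now $x_0=-\vartheta u/a+\order(u^2)$ and $y_j=\order(u^2)$. Each of $u^2-x_0$ and $u-y_j$ is therefore $u$ times an analytic function which is positive at the origin, and elementary integration yields
\be
 \int_u^K\rmd y\,y\ln(y^2-x_0)\doteq\frac{x_0-u^2}{2}\ln u;\qquad
 \int_u^K\rmd y\,y\ln(y-y_j)\doteq\frac{y_j^2-u^2}{2}\ln u .
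\ee
Solving $y_j=-u^2e_jP_j$ gives $\zeta y_j^2=\zeta^2/(\varepsilon_j+1)$.

Adding the three ranges and (\ref{ideal}) proves (\ref{series}), with
\begin{subequations}\label{B}
\begin{align}
 B_p&=-\tfrac12\zeta^2-\tfrac12Q_p+\tfrac14(k_0^2-k_1^2-k_2^2);\qquad k_0^2=\zeta x_0-\zeta^2,\quad k_j^2=-\frac{\zeta^2\varepsilon_j}{\varepsilon_j+1};\label{Bp}\\
 B_s&=-\tfrac14\zeta^2-\tfrac12Q_s.\label{Bs}
\end{align}
\end{subequations}
Here $k_0$ is the lateral wave number of the mode guided by the gap, and $k_{1,2}$ are those of the surface waves on the isolated interfaces, all at imaginary frequency. The guided mode is the only source of half-integer powers in (\ref{B}).

By Cauchy's estimate there is a $\zeta_c>0$ such that $|A_{qn}|+|B_{qn}|\lesssim(2\zeta_c)^{-n/2}$. The difference between $g_q$ and the terms $n<N$ of (\ref{series}) is then $\lesssim|\zeta/\zeta_c|^{N/2}(1+|\ln|\zeta||)$ throughout $\Sigma$. For $|\zeta|\leq\zeta_c$ this follows by summing the tail, and for $|\zeta|>\zeta_c$ by summing the retained terms and using the boundedness of $g_q$. Equations (\ref{AP})--(\ref{Dbound}) give, for every $N\geq2$,
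\be\label{main}
 \Delta\mF_q=\frac{T}{2\pi}\sum_{n=1}^{N-1}(2\pi T)^{n/2}\left\{\zR(-\tfrac n2)\,[A_{qn}+B_{qn}\ln2\pi T]-\zR'(-\tfrac n2)B_{qn}\right\}+R_N,
\ee
\be\label{rem}
 |R_N|+|T\partial_TR_N|\leq C\,T\,(1+|\ln T|)\,\Gamma(\tfrac N2+3)\,(T/T_*)^{N/2}.
\ee
The constants $C$ and $T_*=\zeta_c\sin\theta$ depend on the materials and on $a$, but not on $N$ or $T$. The entropy $\mS=-\partial\mF/\partial T$ may thus be computed term by term. By Stirling's formula, truncation at $N\approx2T_*/T$ leaves an error $\order(\rme^{-T_*/2T})$.

Since $\zR$ vanishes at the negative even integers, the odd powers $T^3,T^5,\dots$ carry no logarithm and are fixed entirely by (\ref{B}). To reach order $T^3$ we therefore need $B_q$ through order $\zeta^2$, and $g_q$ itself only up to $\order(\zeta^2\ln\zeta)$.

\section{The TM mode}\label{sec_TM}

We begin with the logarithmic part. Using $e_jP_j=\tau_j^{1/2}+\frac12\tau_j^{3/2}x+\order(x^2,u^2)$ in (\ref{N}), one iteration gives
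\be
 x_0=-\frac{\vartheta}{a}u+\frac{\vartheta\vartheta_3}{2a^2}u^2+\order(u^3).
\ee
On the circle in (\ref{Q}) we have, with $W=w_1+w_2$,
\[
 M_p=Wh-W^2h-\tfrac12W^2h^2+\order(\zeta^3);\qquad W=\sum_j\eta_j\Big(1+\frac{b_j^2}{2\kappa^2}\Big)+\order(\zeta^3).
\]
Since $h=1/a\kappa-1+\order(\kappa)$ and $\eta_jb_j^2=\zeta^2+\order(\zeta^3)$, the coefficient of $\kappa^{-2}$ is
\be
 Q_p=-\zeta^2-\frac{(\tau_1+\tau_2)^2}{2a^2}\zeta^2+\order(\zeta^3).
\ee
With $k_j^2=-\zeta^2+\order(\zeta^3)$, Eq.\ (\ref{Bp}) becomes
\be\label{Bpexp}
 B_p=-\frac{\vartheta}{4a}\zeta^{3/2}+\left[\frac14+\frac{2(\tau_1+\tau_2)^2+\vartheta\vartheta_3}{8a^2}\right]\zeta^2+\order(\zeta^{5/2}).
\ee

For the remaining coefficients take $\zeta>0$ and define
\[
 \Lambda=\frac{\eta_1b_1+\eta_2b_2}{a};\qquad v=\frac{\Lambda}{\kappa^2};\qquad \varphi(x)=x-\ln(1+x).
\]
We claim that
\be\label{reduce}
 \int_\zeta^\infty\rmd\kappa\,\kappa M_p=\int_0^\infty\rmd\kappa\,\kappa\,[Wh-\varphi(v)]+\order(\zeta^2\ln\zeta).
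\ee
First, $|M_p-\ln(1+Wh)|\leq W^2h$ and $W\lesssim\zeta(1+u/\kappa)$, so replacing $M_p$ by $Wh-\varphi(Wh)$ costs $\order(\zeta^2)$. Next, for $\kappa\leq1/a$,
\be\label{Wv}
 Wh+v\lesssim\frac{\zeta(\kappa+u)}{\kappa^2};\qquad |Wh-v|\lesssim\frac{\zeta}{\kappa+u}+\frac{\zeta(\kappa+u)}{\kappa}.
\ee
Hence $\kappa|\varphi(Wh)-\varphi(v)|\leq\kappa(Wh+v)|Wh-v|\lesssim\zeta^2[1/\kappa+(1+u/\kappa)^2]$, whose integral over $\zeta<\kappa<1/a$ is $\order(\zeta^2\ln\zeta)$. For $\kappa>1/a$ both $\varphi$ terms contribute $\order(\zeta^2)$, because $\varphi(x)\leq x^2/2$. Finally, the interval $0<\kappa<\zeta$ added in (\ref{reduce}) contributes $\order(\zeta^2\ln\zeta)$, as is seen from (\ref{Wv}) on writing the bracket as $Wh-v+\ln(1+v)$.

The two terms of (\ref{reduce}) can be integrated separately with a lower cutoff $\delta\to0$:
\begin{subequations}
\begin{align}
 \int_\delta^\infty\rmd\kappa\,\kappa\,\varphi(v)&=\frac\Lambda2\left[\ln\frac{\Lambda}{\delta^2}-1\right]+o(1);\\
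 \int_\delta^\infty\rmd\kappa\,\tk_jh&=\frac{\pi^2}{12a^2}+\frac{b_j}{a}\left[\ln\frac{2b_j}{\delta}-1\right]+\order(\zeta\ln\zeta)+o(1).
\end{align}
\end{subequations}
In the second line the first term is the integral of $\kappa h$ and the second that of $(\tk_j-\kappa)/a\kappa$. The rest is estimated with $|h-1/a\kappa|\lesssim1/(1+a\kappa)$. The cutoff cancels, and with (\ref{ideal}) we obtain
\begin{align}
 g_p(\zeta)-g_p(0)&=\frac{\pi^2(\eta_1+\eta_2)}{12a^2}+\sum_j\frac{\eta_jb_j}{2a}\left[\ln\frac{4b_j^2}{\Lambda}-1\right]+\order(\zeta^2\ln\zeta)\notag\\
 &=\frac{\pi^2(\tau_1+\tau_2)}{12a^2}\zeta-\frac{\vartheta}{4a}\zeta^{3/2}\ln\frac{\zeta}{\zeta_*}+\order(\zeta^2\ln\zeta),\label{gp}
\end{align}
where
\be
 \ln\zeta_*=-2+\frac2\vartheta\sum_j\tau_j^{1/2}\ln\frac{4a}{\tau_j\vartheta}.
\ee
Insertion of (\ref{Bpexp}) and (\ref{gp}) into (\ref{main}) gives the TM correction for arbitrary conductivities,
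\begin{align}
 \Delta\mF_p=&-\frac{\pi^2(\tau_1+\tau_2)}{144a^2}T^2-\frac{\sqrt{2\pi}\,\vartheta}{4a}\left[\zR(-\tfrac32)\ln\frac{2\pi T}{\zeta_*}-\zR'(-\tfrac32)\right]T^{5/2}\notag\\
 &+\frac{\zR(3)}{8\pi}\left[1+\frac{2(\tau_1+\tau_2)^2+\vartheta\vartheta_3}{2a^2}\right]T^3+\order(T^{7/2}\ln T).\label{TM}
\end{align}
For identical plates $\vartheta=2\Omega^{-1/2}$ and $\zeta_*=\rme^{-2}\alpha^2\Omega$, and the $T^3$ term reads
\be\label{TM3}
 \frac{3\zR(3)T^3}{4\pi\Omega^2a^2}+\frac{\zR(3)T^3}{8\pi}.
\ee
Because $\zR(-\frac32)<0$, the next-to-leading term of (\ref{TM}) is negative at low temperature, whereas that of (\ref{oldTM}) is positive.

\section{The TE mode}\label{sec_TE}

On the circle in (\ref{Q}) we now have $M_s=-b_1^2b_2^2\rme^{-2\kappa a}/16\kappa^4+\order(\zeta^3)$. Thus $Q_s=-a^2b_1^2b_2^2/8+\order(\zeta^3)$ and
\be\label{Bsexp}
 B_s=-\frac14\left(1-\frac{a^2\Omega_1\Omega_2}{4}\right)\zeta^2+\order(\zeta^3).
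\ee

For the lower orders let $\varrho=r_1r_2$, so that $0<\varrho<1$ and
\[
 1-\varrho=\frac{2\kappa(\tk_1+\tk_2)}{(\kappa+\tk_1)(\kappa+\tk_2)}.
\]
Taylor's formula with integral remainder gives, for $\re x>0$,
\be\label{Taylor}
 \left|\ln(1-\varrho\rme^{-x})-\ln(1-\varrho)-\frac{x\varrho}{1-\varrho}\right|\leq\frac{|x|^2\varrho}{(1-\varrho)^2}\min\Big(1,\frac1{\re x}\Big).
\ee
Set $x=2\kappa a$. Since $\kappa^2\varrho/(1-\varrho)^2\lesssim\zeta^2/(\kappa+u)^2$, the right hand side contributes $\order(\zeta^2\ln\zeta)$ to $g_s$. The same is true of the interval $0<\kappa<\zeta$, where $|L_s|\lesssim\ln(u/\kappa)$. Hence $g_s=I_0+I_1+\order(\zeta^2\ln\zeta)$, where $I_0$ and $I_1$ are the integrals from $0$ to $\infty$ of $\kappa\ln(1-\varrho)$ and $2a\kappa^2\varrho/(1-\varrho)$.

A partial integration gives
\be\label{I0}
 I_0=-\frac12\int_0^\infty\rmd\kappa\,\kappa\Big(1-\frac\kappa{\tk_1}\Big)\Big(1-\frac\kappa{\tk_2}\Big)=\frac14\Big[b_1b_2-\sum_jb_j^2\ln\frac{b_1+b_2}{b_j}\Big],
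\ee
the last integrand being the derivative of $\frac12(\tk_1-\kappa)(\tk_2-\kappa)+\frac12\sum_jb_j^2\ln[(\kappa+\tk_j)/(\tk_1+\tk_2)]$. Likewise
\be\label{I1}
 I_1=a\int_0^\infty\rmd\kappa\,\kappa\left[\frac{b_1^2\tk_2-b_2^2\tk_1}{b_1^2-b_2^2}-\kappa\right]=\frac{a\,b_1^2b_2^2}{3(b_1+b_2)},
\ee
where the case $b_1=b_2$ follows by continuity. With $b_j^2=\Omega_j\zeta+\order(\zeta^2)$, Eq.\ (\ref{main}) yields
\begin{align}
 \Delta\mF_s=&\,\frac{1}{48}\Big[\sum_j\Omega_j\ln\frac{\sqrt{\Omega_1}+\sqrt{\Omega_2}}{\sqrt{\Omega_j}}-\sqrt{\Omega_1\Omega_2}\Big]T^2
 +\frac{\sqrt{2\pi}\,\zR(-\frac32)\,a\,\Omega_1\Omega_2}{3(\sqrt{\Omega_1}+\sqrt{\Omega_2})}T^{5/2}\notag\\
 &-\frac{\zR(3)}{8\pi}\left(1-\frac{a^2\Omega_1\Omega_2}{4}\right)T^3+\order(T^{7/2}).\label{TE}
\end{align}
For identical plates the $T^3$ term of (\ref{oldTE}) is thus multiplied by $1-\alpha^2/16$. The change is negligible for a poor conductor. For a good one it reverses the sign of the term and greatly increases its size.

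\section{Poor conductors: a formula uniform in the conductivity}\label{sec_uniform}

The constants in (\ref{rem}) depend on $\sigma$, so (\ref{TM}) gives no information when $\sigma\to0$ at fixed $T$. To cover this regime we take identical plates described by (\ref{semi}), with $\eb>1$ and $0<\alpha\leq1$. Following \cite{ellingsen09} we write
\be
 \mu=\frac\zeta\Omega;\qquad t=\frac{2\pi T}{\Omega};\qquad A(\mu)=\left[\frac{1+(\eb-1)\mu}{1+(\eb+1)\mu}\right]^2,
\ee
but we place no restriction on $t$. In this section all constants depend only on $\eb$ and $a\omega_0$. During the derivation we set $2a=1$, so that $\zeta=\alpha\mu$.

Let $\zeta\in\Sigma$ and $|\zeta|\leq\zeta_0$, where $\zeta_0$ is a small constant, and put $E=|\zeta|^2\ln(1/|\zeta|)$. Then
\be\label{bsize}
 b^2=\alpha\zeta+\order(\zeta^2);\qquad |\zeta|\lesssim|b|\leq\tfrac12;\qquad 1\leq|\varepsilon|\lesssim1/|\zeta| .
\ee
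By (\ref{rbound}) the path from $\zeta$ to $\infty$ may be replaced by the positive real axis, less the segment from $0$ to $\zeta$. On that segment $|L_q|\lesssim1+|\ln|w||\lesssim\ln(1/|\zeta|)+\ln|\zeta/\kappa|$, and therefore
\be\label{lower}
 g_q=\int_0^\infty\rmd\kappa\,\kappa L_q+\order(E).
\ee

For the TE mode we turn the path to $\kappa=by$ with $y>0$, on which $\varrho$ is real. Equations (\ref{Taylor})--(\ref{I1}) give the integral as $-\frac14(2\ln2-1)b^2+\frac1{12}b^3+\order(b^4\ln b)$. Hence
\be\label{gsU}
 g_s=-\tfrac14(2\ln2-1)\,\alpha\zeta+\tfrac1{12}(\alpha\zeta)^{3/2}+\order(E).
\ee

For the TM mode we regard $M_p$ as a function of $w$ at fixed real $\kappa$ and compare it with $M_0=\ln(1+4w/\kappa)$. The numerator in (\ref{Mp}) factorises for identical plates, so that
\be
 \partial_w(M_p-M_0)=\frac1{w+\tanh\frac\kappa4}+\frac1{w+\coth\frac\kappa4}-\frac2{w+1}-\frac1{w+\frac\kappa4}.
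\ee
For $\re w\geq0$ this is $\order[1/(1+\kappa)]$. Indeed, when $\kappa\leq1$ the first and last terms combine to $\order(\kappa)$ and the others are bounded. When $\kappa\geq1$ the first three terms combine to $\order(\rme^{-\kappa/2})$.

With $w$ replaced by the constant $\eta$, the integral in (\ref{lower}) would equal $-\Li_3[(\varepsilon-1)^2/(\varepsilon+1)^2]$, where $\Li_3$ is the trilogarithm. The actual $w$ obeys $\kappa|w-\eta|=|\eta b^2|/|\tk+\kappa|\lesssim|\zeta|^2/(\kappa+|b|)$. Integrating $\partial_w(M_p-M_0)$ along the segment from $\eta$ to $w$, and then over $\kappa$, thus gives at most a constant times $|\zeta|^2\ln(1/|b|)\lesssim E$. Consequently
\be\label{gpG}
 g_p=-\Li_3\Big[\Big(\frac{\varepsilon-1}{\varepsilon+1}\Big)^2\Big]+G(\eta,b)+\order(E);\qquad
 G(\eta,b)=\int_0^\infty\rmd\kappa\,\kappa\ln\frac{\kappa^2+4\eta\tk}{\kappa^2+4\eta\kappa}.
\ee

The function $G$ is elementary. For positive $\eta$ and $b$, take $\tk$ as integration variable in $\int\rmd\kappa\,\kappa\ln(1+4\eta\tk/\kappa^2)$, and note that $\kappa^2+4\eta\tk=(\tk-p_+)(\tk-p_-)$ with $p_\pm=-2\eta\pm\sqrt{4\eta^2+b^2}$. The contribution from a large upper cutoff is asymptotically independent of $b$. The lower limit gives $-2\eta\sum_\pm p_\pm\ln(b-p_\pm)-2\eta b$. Subtracting its value $8\eta^2\ln4\eta$ at $b=0$, we find
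\be\label{gamma}
 G=4\eta^2\gamma\Big(\frac b{2\eta}\Big);\qquad
 \gamma(z)=\sqrt{1+z^2}\,\Big[\arsinh z+\arsinh\frac1z\Big]+\ln\frac z2-z ,
\ee
which extends to complex $\eta$ and $b$ by analyticity. The function $\gamma$ is analytic for $\re z>0$, and in closed subsectors of that half-plane
\be\label{gammaAs}
 \gamma(z)=\begin{cases}\frac12z^2\ln(2/z)+\frac14z^2+\order(z^3),&z\to0,\\ z\ln2z-z+1+\ln(z/2)+\order(z^{-1}\ln z),&z\to\infty.\end{cases}
\ee
Together with Cauchy's estimate this implies
\be\label{Gbound}
 |G|+|\eta\partial_\eta G|+|b\partial_bG|\lesssim|b|^2\ln(2+|\eta/b|).
\ee

It remains to simplify the arguments in (\ref{gpG}). The derivative of the trilogarithm with respect to $\varepsilon$ is bounded, so replacing $\varepsilon$ by $\eb+1/\mu$ costs $\order(\zeta^2)$. Moreover, $G(\eta,b)$ may be replaced by $G(\mu,\alpha\sqrt\mu)$. If $|\mu|$ is below a small constant, the two pairs of arguments differ by factors $1+\order(\mu)$. By (\ref{Gbound}) the error is then $\lesssim\alpha^2|\mu|^2\ln(2+|\mu|^{1/2}/\alpha)\lesssim E$, since $\alpha\geq|\zeta|$. If $|\mu|$ is above that constant, then $|b|\lesssim|\zeta|$, and (\ref{Gbound}) shows that $G(\eta,b)$ and $G(\mu,\alpha\sqrt\mu)$ are each $\order(E)$. Thus
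\be\label{gpU}
 g_p=-\Li_3[A(\mu)]+4\mu^2\gamma\Big(\frac{\alpha}{2\sqrt\mu}\Big)+\order(E).
\ee

For $|\zeta|\geq\zeta_0$, both $g_q$ and every explicit term of (\ref{gsU}) and (\ref{gpU}) are $\order(\zeta^2)$ uniformly in $\alpha\leq1$, again by (\ref{Gbound}). We may therefore apply (\ref{Dbound}) with $\nu=2$ to the errors. In the explicit terms the ray of (\ref{AP}) can be turned to the imaginary axis. Restoring $a$, we arrive at
\begin{subequations}\label{uniform}
\begin{align}
 \Delta\mF_p&=\frac{T}{8\pi a^2}\left[\Psi(t)+t^2\,\Phi\Big(\frac{\alpha^2}{t}\Big)\right]+\order\Big(T^3\ln\frac1{aT}\Big),\label{uniformTM}\\
 \Delta\mF_s&=\frac{2\ln2-1}{48}\,\Omega T^2+\frac{\sqrt{2\pi}}{6}\zR(-\tfrac32)\,a\Omega^{3/2}T^{5/2}+\order\Big(T^3\ln\frac1{aT}\Big),
\end{align}
\end{subequations}
where
\be
 \Psi(t)=2\int_0^\infty\rmd v\,\frac{\im\Li_3[A(\rmi tv)]}{\rme^{2\pi v}-1};\qquad
 \Phi(y)=8\int_0^\infty\rmd v\,\frac{v^2\,\im\gamma\big(\frac12\rme^{-\rmi\pi/4}\sqrt{y/v}\big)}{\rme^{2\pi v}-1}.
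\ee
The errors are uniform for $0<\alpha\leq1$ and $aT\leq\frac12$. Differentiation gives the entropy with a uniform error $\order[T^2\ln(1/aT)]$.

The function $\Psi$ is the nonretarded contribution. Scaling functions of $\sigma/T$ of this kind have appeared in studies of a conductivity proportional to $T$ \cite{bordag10}. The function $\Phi$ describes retardation in the guided mode and contains no material parameter.

\section{Analytical verification of results}

For identical plates the $T^2$ term of (\ref{TM}) and the first two terms of (\ref{TE}) reduce to those of (\ref{old}). The coefficient of $\zeta^{3/2}\ln\zeta$ was obtained both from the guided mode in (\ref{Bpexp}) and by direct integration in (\ref{gp}), with the same result. A more stringent test is provided by the limits of (\ref{uniformTM}), whose derivation did not use the coefficients of section \ref{sec_TM}.

The expansion $-\Li_3[A(\mu)]=-\zR(3)+\frac23\pi^2\mu+8\mu^2\ln\mu+\mathrm{const}\cdot\mu^2+\order(\mu^3\ln\mu)$ \cite{ellingsen08} gives
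\be\label{Psi}
 \Psi(t)=-\frac{\pi^2}{18}t+\frac{2\zR(3)}{\pi^2}t^2+\order(t^3\ln t),\qquad t\to0,
\ee
and these two terms are exactly (\ref{oldTM}). From (\ref{gammaAs}) and (\ref{powers}) we find
\begin{subequations}
\begin{align}
 \Phi(y)&=-\frac y{48}\ln\frac1y+\order(y),&&y\to0;\label{PhiSmall}\\
 \Phi(y)&=\sqrt y\,\big[\zR(-\tfrac32)(\ln y-2)+\zR'(-\tfrac32)\big]-\frac{\zR(3)}{2\pi^2}+\order\Big(\frac{\ln y}{\sqrt y}\Big),&&y\to\infty.\label{PhiLarge}
\end{align}
\end{subequations}
A poor conductor thus has three low temperature regimes.

For $t\ll\alpha^2$, the first term of (\ref{PhiLarge}) reproduces the entire $T^{5/2}$ contribution to (\ref{TM}), including the scale $\zeta_*$. The constant in (\ref{PhiLarge}) removes one quarter of the $t^2$ term of (\ref{Psi}), which confirms the factor $3/4$ in (\ref{TM3}). The second term of (\ref{TM3}) lies within the error of (\ref{uniformTM}).

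For $\alpha^2\ll t\ll1$, Eq.\ (\ref{PhiSmall}) shows that $t^2\Phi$ is smaller than the $t^2$ term of (\ref{Psi}) by a factor of order $(\alpha^2/t)\ln(t/\alpha^2)$. This is the window in which (\ref{oldTM}) applies. For the parameters used in \cite{ellingsen08,ellingsen09}, $a=1\,\mu$m and $\Omega=10^{12}\,$s$^{-1}$, one has $\alpha\approx6.7\cdot10^{-3}$, and $t=\alpha^2$ corresponds to about $5\cdot10^{-5}\,$K. The numerical agreement reported there, at temperatures of order $0.1\,$K, is therefore consistent with our result.

For $t\geq1$, all terms of (\ref{uniform}) except $\Psi$ fall within the error, and the entropy is $-(8\pi a^2)^{-1}\rmd(t\Psi)/\rmd t$ up to $\order[T^2\ln(1/aT)]$. As $t\to\infty$, the kernel $\partial_t(\rme^{2\pi\mu/t}-1)^{-1}$ increases to $1/2\pi\mu$. Dominated convergence and Cauchy's theorem then give
\be
 -\frac1{8\pi a^2}\frac{\rmd(t\Psi)}{\rmd t}\to-\frac1{8\pi^2a^2}\int_0^\infty\frac{\rmd\mu}\mu\,\im\Li_3[A(\rmi\mu)]=\frac{1}{16\pi a^2}\left\{\zR(3)-\Li_3\Big[\Big(\frac{\eb-1}{\eb+1}\Big)^2\Big]\right\},
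\ee
which is the anomalous entropy of Geyer et al.\ \cite{geyer05}.

\section{Conclusions}

We have determined the low temperature expansion of the Casimir-Lifshitz free energy between two Ohmic half-spaces to all orders, for any pair of conductivities. It proceeds in powers of $T^{1/2}$ with at most one logarithm, is exponentially accurate when optimally truncated, and may be differentiated to give an entropy which vanishes at $T=0$. Through order $T^3$ it depends only on the separation and the two static conductivities. The leading correction to the quadratic law is $T^{5/2}\ln T$, and it originates in the TM mode guided by the gap.

For identical poor conductors, a single formula with an error independent of $\sigma$ joins this regime to the intermediate asymptote of \cite{ellingsen08,ellingsen09} at $2\pi T\sim4a^2(4\pi\sigma)^3$, and to the anomalous entropy plateau at $2\pi T\sim4\pi\sigma$. All results assume a local, temperature independent permittivity. They describe the predictions of such models and leave open whether spatial dispersion should be included for a given material.

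\section*{References}
\begin{thebibliography}{99}
\bibitem{casimir48} Casimir H B G 1948 {\it Proc. K. Ned. Akad. Wet.} {\bf 51} 793
\bibitem{lifshitz55} Lifshitz E M 1956 {\it Sov. Phys. JETP} {\bf 2} 73
\bibitem{bostrom00} Bostr\"om M and Sernelius B E 2000 {\it Phys. Rev. Lett.} {\bf 84} 4757
\bibitem{geyer05} Geyer B, Klimchitskaya G L and Mostepanenko V M 2005 {\it Phys. Rev.} D {\bf 72} 085009
\bibitem{brevik04} Brevik I, Aarseth J B, H\o ye J S and Milton K A 2004 {\it Proc. 6th Workshop on Quantum Field Theory under the Influence of External Conditions} ed K A Milton (Paramus, NJ: Rinton) p 54 (arXiv:quant-ph/0311094)
\bibitem{hoye07} H\o ye J S, Brevik I, Ellingsen S A and Aarseth J B 2007 {\it Phys. Rev.} E {\bf 75} 051127
\bibitem{ingold09} Ingold G-L, Lambrecht A and Reynaud S 2009 {\it Phys. Rev.} E {\bf 80} 041113 (arXiv:0905.3608)
\bibitem{intravaia10} Intravaia F, Ellingsen S \AA\ and Henkel C 2010 {\it Phys. Rev.} A {\bf 82} 032504 (arXiv:1005.1630)
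\bibitem{ellingsen08} Ellingsen S A, Brevik I, H\o ye J S and Milton K A 2008 {\it Phys. Rev.} E {\bf 78} 021117 (arXiv:0805.3065)
\bibitem{ellingsen09} Ellingsen S \AA, Brevik I, H\o ye J S and Milton K A 2009 {\it J. Phys.: Conf. Ser.} {\bf 161} 012010 (arXiv:0809.0763)
\bibitem{bordag14} Bordag M 2014 {\it Adv. Math. Phys.} {\bf 2014} 981586 (arXiv:1212.0213)
\bibitem{navot} Navot I 1961 {\it J. Math. and Phys.} {\bf 40} 271; 1962 {\it J. Math. and Phys.} {\bf 41} 155
\bibitem{bordag10} Bordag M and Pirozhenko I G 2010 {\it Phys. Rev.} D {\bf 82} 125016 (arXiv:1010.1217)
\end{thebibliography}

\end{document}
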